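# Odd-soliton form factors and Friedel oscillations in Luttinger liquids with 1/2 < g < 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the form-factor determination of the Friedel oscillations around an impurity in a spinless Luttinger liquid from $g\le 1/2$ to $1/2<g<1$. In this range the massless limit exists in the sector of soliton charge one. Under two stated assumptions on the sum over particle number, it gives the zero-temperature crossover as a limit of ratios of convergent integrals, with no infrared cut-off.

---

A point impurity in a repulsive Luttinger liquid, however weak, cuts the wire at low energy [1]. The Friedel oscillations display this flow in space. Their envelope is $x^{-g}P(x)$, where the pinning function $P$ of Egger and Grabert [2] rises from 0 to 1 with the distance $x$. The model is integrable and its DC current is known exactly [3]. The function $P$ is harder to obtain, because the $2k_F$ density has an anomalous dimension.

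$P$ is known in closed form at $g=1/2$ [4], and to leading order near $g=1$ from the running reflection amplitude [5]. Lesage and Saleur [6] found a form-factor expansion for $g\le1/2$, explicit for integer $1/g$, by cancelling its infrared divergences against those of the infinitely strong impurity. For $g>1/2$ they found no meaningful massless limit of the form factors, and left the problem open (see also [7]). As far as we know, the crossover in that range has been reached only numerically or by approximate schemes [2,8]. Exact information has been limited to expansions about the two fixed points [9,10].

In this letter we show that the limit exists once it is taken on states with an **odd** number of solitons and antisolitons. The main result is (20), and its first approximant is the explicit formula (21). The inputs are the published sine-Gordon form factors and boundary state. From them we derive the massless integrands, the convergence of every integral, and the cancellation of infrared divergences to all orders. The sum over particle number rests on assumptions (A) and (B) below, which we verify only at $g=1/2$.

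After bosonization and folding [4,6], the odd field is free. The even field $\phi$ lives on a half line, with a boundary term $-\lambda\cos\frac{\phi(0)}2$ of dimension $g$. With unit velocity,

$$
\langle\rho(x)-\rho_0\rangle\propto\frac{\cos(2k_Fx+\eta_F)}{x^{g}}\,P(x),\qquad
P(x)=\frac{\langle e^{i\phi(x)/2}\rangle_\lambda}{\langle e^{i\phi(x)/2}\rangle_{\lambda=\infty}} .\tag{1}
$$

The denominator, which we call the Dirichlet value, is proportional to $x^{-g/2}$. The ratio depends only on $xT_B$, with $T_B\propto\lambda^{1/(1-g)}$. We take $1/2<g<1$ and use the positive numbers

$$
\kappa=\frac1g-1,\qquad \nu=1-\frac1{2g},\qquad \sigma=\frac g2-\nu=\frac{(1-g)^2}{2g}.\tag{2}
$$

As in [6], we add a bulk term $\cos\phi$ and remove it afterwards. The spectrum then consists of a soliton and an antisoliton $Z_\pm$ of mass $M$. Their scattering is not diagonal, but it tends to the phase $e^{\mp i\pi ab/2g}$ for charges $a,b$ as the rapidity difference tends to $\pm\infty$. The one-point function is $\langle0|e^{i\phi(x)/2}|B\rangle$, where [11]

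$$
|B\rangle=\exp\Big[\int_0^\infty\frac{d\beta}{2\pi}K^{ab}(\beta)Z_a(\beta)Z_b(-\beta)\Big]|0\rangle .\tag{3}
$$

We have ordered each pair with the right mover first.

The charge-symmetric solution of [11] has $K^{+-}=K^{-+}$ and $K^{\pm\pm}=\zeta\sin[\kappa(\frac\pi2-i\beta)]K^{+-}$, with $\zeta$ real. The amplitude $K^{+-}$ is the Dirichlet one times a factor without zeros or poles in $|{\rm Im}\,\beta|<\pi/2$. On the edges of this strip, that factor has squared modulus $[1+\zeta^2\sinh^2(\kappa\,{\rm Re}\,\beta)]^{-1}$.

Set $\beta=A+\theta$, $Me^A=2T_B$ and $|\zeta|=2e^{-\kappa A}$, and let $A\to\infty$ [12]. A pair then has energy $2T_Be^\theta$. Boundary cross-unitarity fixes the limiting phase of the Dirichlet amplitude, and Poisson's formula in the strip gives the other factor:

$$
K^{a,-a}\to\pm e^{-i\pi/4g}\,r(\theta),\qquad K^{aa}\to\pm e^{i\pi/4g}\,e^{\kappa\theta}r(\theta),\tag{4}
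$$

$$
\ln r(\theta)=-\int_{-\infty}^{\infty}\frac{d\theta'}{2\pi}\,\frac{\ln(1+e^{2\kappa\theta'})}{\cosh(\theta-\theta')} .\tag{5}
$$

The two signs will drop out. In the Dirichlet case $r=1$ and $K^{aa}=0$.

To see what changes at $g=1/2$, consider first a single pair. With $\xi=1/\kappa$, the minimal form factor is

$$
G(u)=G(i\pi)\cosh\frac{u-i\pi}2\,\exp\Big[-\int_0^\infty\frac{dt}t\,\frac{\sin^2\!\big(t\frac{u-i\pi}\pi\big)\sinh(\xi-1)t}{\sinh2t\,\cosh t\,\sinh\xi t}\Big].\tag{6}
$$

We choose the constant $G(i\pi)$ so that, up to exponentially small relative corrections,

$$
G(u)\simeq e^{\pm(u-i\pi)/4g},\qquad {\rm Re}\,u\to\pm\infty .\tag{7}
$$

The two-particle form factor of $e^{i\phi/2}$ is [13,14]

$$
F_{\pm\mp}(u)\propto G(u)\,\frac{e^{\pm\kappa(u-i\pi)/2}}{\sinh\kappa(u-i\pi)} .\tag{8}
$$

At $u\simeq2A$, $F_{+-}$ behaves as $e^{\nu A}$. This vanishes for $g<1/2$, but diverges for $g>1/2$. The divergent factor, however, is the same in the numerator and denominator of (1). We shall show that no term of the expansion grows faster at fixed $\theta_j$, and extract its coefficient.

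We need the general form factor of Lukyanov [14], in the version of Lukyanov and Zamolodchikov [15] that allows any total charge $n=\sum_j\epsilon_j$ (see [16] for a recent treatment). Define

$$
\begin{gathered}
W(u)=\frac1{G(u+\frac{i\pi}2)G(u-\frac{i\pi}2)},\qquad
\varphi(u)=\frac{W(u)}{\sinh\kappa(u+\frac{i\pi}2)}=\varphi(-u),\\
H(u)=4\sinh(u-i\pi)\sinh\kappa(u-i\pi),\qquad
\mathcal N=-\frac{2i\kappa\sin\pi\kappa}{\pi G(i\pi)} .
\end{gathered}
$$

Let $I$ be the set of indices $k$ with $\epsilon_k=-1$. Up to an overall normalization of the operator,

$$
\begin{aligned}
F^\alpha_\epsilon(\theta_1,\dots,\theta_N)={}&\prod_{i<j}G(\theta_i-\theta_j)\int\prod_{k\in I}(\mathcal N\,d\gamma_k)\;e^{\alpha(\sum\theta_j-2\sum\gamma_k)}\prod_{k<l}H(\gamma_k-\gamma_l)\\
&\times\prod_{k\in I}\Big[\varphi(\theta_k-\gamma_k)\prod_{j<k}W(\theta_j-\gamma_k)\prod_{j>k}W(\gamma_k-\theta_j)\Big].
\end{aligned}\tag{9}
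$$

Relative to [15], we have reversed the order of the arguments and added the two contour terms attached to each $\gamma_k$. The contours pass above the poles at $\theta_j+i\pi/2$ and below those at $\theta_j-i\pi/2$. For real $\theta_j$, each integral is therefore the sum of the integrals along $\mathbb R\pm i(\frac\pi2+\eta)$ minus the integral along $\mathbb R$, with $\eta>0$ small. All factors are regular on these three lines.

Three cases of (9) will occur. The first is the form factor of $e^{i\phi/2}$.

| function | $\alpha$ | charge $n$ |
|---|---|---|
| $F$ | $1/2$ | 0 |
| $f$ | $\nu/2$ | 1 |
| $f^0$ | $-\kappa/2$ | 0 |

To estimate (9), give each $\theta_j$ the charge $q=1$ and each $\gamma_k$ the charge $q=-2$. Call the pair $(\theta_k,\gamma_k)$ a bond. By (7), the factor joining two points whose real parts differ by $d\ge0$ is at most a constant times $e^{qq'd/4g}$. A bond carries an extra $e^{-\kappa d}$.

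Let $Q(y)$ be the total charge with real part above $y$, and $n_b(y)$ the number of bonds straddling $y$. Since $\sum qq'd=\int Q(n-Q)\,dy$, the integrand is bounded by a constant times

$$
\exp\int dy\,\big[h(Q(y))-h(n)\Theta(-y)-\kappa\,n_b(y)\big],\qquad h(Q)=\alpha Q+\frac{Q(n-Q)}{4g},\tag{10}
$$

with $\Theta$ the step function. For $F$ and $f$ one finds $h(Q)=s(Q)$, and for $f^0$ one finds $h(Q)=s(Q+1)-s(1)$, where

$$
s(Q)=\frac{g^2-(Q-g)^2}{4g}.\tag{11}
$$

Over the integers, $s$ is largest at the integer nearest to $g$. For $g<1/2$ this is 0, the sector used in [6]. For $g>1/2$ it is 1, with $s(1)=\nu/2$. A similar rule selects the leading threshold in the X-ray edge problem [17].

Above all the $\theta_j$ we have $Q=-2n_b$, so $h(Q)\le0$. Below all of them $Q=n+2n_b$, so $h(Q)\le h(n)$. In between we bound $h$ by its maximum. The bond factors then make the $\gamma$ integrals converge, and

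$$
|F|\le C\,e^{\nu(\theta_{\max}-\theta_{\min})/2},\qquad |f|\le C\,e^{\nu\theta_{\max}/2},\qquad |f^0|\le C .\tag{12}
$$

Here and below, $C$ and $\delta$ are positive constants depending only on $g$ and $N$.

The same estimate gives a cluster property, of a kind familiar for other form factors [13,18]. Split the rapidities into an upper group $X_1$, listed first, and a lower group $X_2$. Let $n_1,n_2$ be their charges and $L$ the gap between them.

Compared with (12), the region where some bond is longer than $L/4$ contributes $O(e^{-\delta L})$. Elsewhere $Q=n_1$ on the middle half of the gap, so the contribution is again $O(e^{-\delta L})$ unless $n_1$ maximizes $h$. If it does, we replace the factors joining the two groups by their asymptotic forms. Writing $y$ for the position of a point, their product is

$$
\exp\frac1{4g}\Big(n_2\sum_{\rm upper}qy-n_1\sum_{\rm lower}qy-i\pi n_1n_2\Big).
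$$

Apart from a constant phase, this only shifts $\alpha$ in each group. The factorized integrand obeys the same estimates, so long bonds can be restored. With errors $O(e^{-\delta L})$ times the bounds (12), we obtain

$$
\begin{gathered}
F(X_1,X_2)\simeq e^{i\pi/4g}f(X_1)\tilde f(X_2),\\
f(X_1,X_2)\simeq f(X_1)f^0(X_2),\qquad f^0(X_1,X_2)\simeq f^0(X_1)f^0(X_2).
\end{gathered}\tag{13}
$$

Here $\tilde f$ is (9) with $\alpha=\nu/2$ and $n=-1$, and each function is zero on states of the wrong charge. If the lower group is listed first, only the constant phase changes.

Now apply (13) to both sides of the standard symmetry $\overline{F_\epsilon(\theta)}=F_{-\epsilon}(-\theta)$, with one antisoliton far below the other particles. This gives $\tilde f_{-\epsilon}(-\theta)=\chi\,\overline{f_\epsilon(\theta)}$. The constant $\chi$ is independent of $N$, and it is nonzero by (8).

We can now take the massless limit of the $N$-pair term of (3). Let the right movers have charges $\epsilon_j$ and the left movers charges $-\epsilon'_j$. By (13), the leading term has $\sum\epsilon_j=\sum\epsilon'_j=1$, so $N$ is odd. It is of order $e^{\nu A}$, because $f(\theta+A)=e^{\nu A/2}f(\theta)$.

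Moving the right movers to the front produces the phase $\exp(-\frac{i\pi}{2g}\sum_{i<j}\epsilon'_i\epsilon_j)$. The amplitudes (4) contribute $\exp(-\frac{i\pi}{4g}\sum_j\epsilon_j\epsilon'_j)$. These combine through

$$
\sum_j\epsilon_j\epsilon_j'+2\sum_{i<j}\epsilon_i'\epsilon_j=1-\sum_{i<j}(\epsilon_i\epsilon'_j-\epsilon'_i\epsilon_j).
$$

The signs in (4) give only an overall sign, since $N$ is odd and the number of indices with $\epsilon_j\neq\epsilon_j'$ is even. Up to the common factor $\pm\chi e^{\nu A}$, the weight of the $N$-pair term therefore tends to

$$
\begin{gathered}
\Omega(\theta_1,\dots,\theta_N)=\sum_{\epsilon,\epsilon'}\overline{f_{\epsilon'}}\;\mathcal K_{\epsilon'\epsilon}\,f_\epsilon,\\
\mathcal K_{\epsilon'\epsilon}=\exp\Big[\frac{i\pi}{4g}\sum_{i<j}(\epsilon_i\epsilon'_j-\epsilon'_i\epsilon_j)\Big]\prod_jr(\theta_j)\,e^{\kappa\theta_j|\epsilon_j-\epsilon'_j|/2}.
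\end{gathered}\tag{14}
$$

This is the massless limit for $g>1/2$. In the Dirichlet case $\mathcal K=1$, and the weight is $\Omega^D=\|f\|^2$.

The matrix $\mathcal K$ is Hermitian, and it is also a contraction. Let $Y_j$ reverse $\epsilon_j$ and multiply by $\exp(-\frac{i\pi}g\epsilon_j\sum_{i<j}\epsilon_i)$. This operator is Hermitian and $Y_j^2=1$. Then $\mathcal K$ is the charge-one block of $R_1R_2\cdots R_N$, with

$$
R_j=r(\theta_j)\big(1+e^{-i\pi/2g}e^{\kappa\theta_j}Y_j\big).
$$

Shift all rapidities by a common complex number. At the shift $i\pi/2$ each $R_j$ is unitary, because $|r(\theta+\frac{i\pi}2)|^2=(1+e^{2\kappa\theta})^{-1}$. At $-i\pi/2$ the block is the adjoint of its value at $i\pi/2$. In between it is bounded, since $|r|\le\min(1,e^{-\kappa{\rm Re}\,\theta})$. The three-lines theorem gives $\|\mathcal K\|\le1$, and hence

$$
|\Omega|\le\Omega^D\le Ce^{\nu\theta_{\max}} .\tag{15}
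$$

The remaining divergences are logarithmic, and come from soft neutral pairs. Following [6], introduce a cut-off:

$$
U_N(\ell)=\int_{\theta_1>\dots>\theta_N>-\ell}\ \prod_j\frac{d\theta_j}{2\pi}\;e^{-2xT_B\sum_je^{\theta_j}}\,\Omega .\tag{16}
$$

Define $U_N^D$ in the same way with $\Omega^D$. We claim that every Taylor coefficient in $z$ of $\sum z^NU_N/\sum z^NU_N^D$ has a finite limit as $\ell\to\infty$.

Let $\omega=\|f^0\|^2$, with $\omega(\emptyset)=1$, and suppose a set $X$ of rapidities splits into $X_1,X_2$ across a gap $L$. On the lower group, $r-1$ and $e^{\kappa\theta}r$ are $O(e^{\delta(\theta_1-L)})$. When that group is neutral and none of its charges is reversed, the phases in (14) joining it to $X_1$ cancel. So (13) gives

$$
\Omega(X)=\Omega(X_1)\,\omega(X_2)+O\big(e^{\nu\theta_1}(1+e^{\delta\theta_1})e^{-\delta L}\big),\tag{17}
$$

and also $\omega(X)=\omega(X_1)\omega(X_2)+O(e^{-\delta L})$.

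Define connected weights recursively by $\Omega(X)=\sum_{X'\subseteq X}\Omega^c(X')\,\omega(X\setminus X')$. They obey $|\Omega^c|\le Ce^{\nu\theta_{\max}}$. We show by induction on $|X|$ that $\Omega^c(X)$ is as small as the error in (17). The proper subsets $X'$ are of three kinds:

- Those straddling the gap are small by the induction hypothesis.
- Those inside $X_2$ are $O(e^{\nu(\theta_1-L)})$, which is small because $\nu>0$.
- Those inside $X_1$ sum to $\Omega(X_1)\omega(X_2)$ up to the same error, and cancel the main term of (17).

The largest gap is at least $(\theta_1-\theta_N)/(N-1)$, so $\Omega^c$ is integrable in (16) at $\ell=\infty$. The generating series of the $U_N$ is the series built from $\Omega^c$ times the series built from $\omega$. The second factor is the same in the Dirichlet case and cancels in the ratio. This proves the claim.

We thus have the analogue for $g>1/2$ of the expansion in [6]. It is poorly ordered near $g=1/2$, where the sectors 0 and 1 become degenerate and $U_1(\infty)$ diverges like $1/\nu$. A different ordering avoids this and removes the cut-off altogether. It uses the following assumptions.

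**(A)** The sums over $N$ converge and reproduce the field theory as the cut-off is removed. That is, for some constant $c>0$, as $\ell\to\infty$,

$$
\sum_NU_N^D\simeq c\,e^{\sigma\ell}(xT_B)^{-g/2},\qquad \sum_NU_N\simeq c\,e^{\sigma\ell}(xT_B)^{-g/2}P(x).\tag{18}
$$

This is the completeness assumption on which [6] also rests. The exponent $\sigma$ is forced by scaling. Indeed $\sum U^D_N$ is $(xT_B)^{-\nu}$ times a function of $xT_Be^{-\ell}$, and it must be proportional to $x^{-g/2}$. Consistently, the soliton-creating operator with form factors $f$ has conformal weights $(g/4,\sigma/2)$ [15].

**(B)** The pressure $p(z)=\lim_{\ell\to\infty}\ell^{-1}\ln\sum_Nz^NU_N^D(\ell)$ exists for real $z$ near 1, and has a positive derivative at $z=1$.

The weights $\Omega^D$ are positive, and by (17) they describe a one-dimensional gas with exponentially decaying interactions. Assumption (B) says that this gas has a nonzero density and is not at a first-order transition.

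Now drop the cut-off, and instead weight each configuration by the power $\sigma$ of its **lowest** energy:

$$
a_N(x)=\int_{\theta_1>\dots>\theta_N}\ \prod_j\frac{d\theta_j}{2\pi}\;e^{\sigma\theta_N}\,e^{-2xT_B\sum_je^{\theta_j}}\sum_{\epsilon,\epsilon'}\overline{f_{\epsilon'}}\,\mathcal K_{\epsilon'\epsilon}f_\epsilon .\tag{19}
$$

Let $a_N^D$ be the same integral with $\mathcal K=1$. Both converge absolutely by (15), and $a_N^D$ is exactly proportional to $x^{-g/2}$. Our main result is that, under (A) and (B), for every $1/2<g<1$ and $x>0$,

$$
\boxed{\;P(x)=\lim_{N\to\infty}P_N(x),\qquad P_N=\frac{a_1+a_3+\dots+a_N}{a^D_1+a^D_3+\dots+a^D_N}.\;}\tag{20}
$$

To derive it, use $e^{\sigma\theta_N}=\sigma\int_{-\theta_N}^\infty e^{-\sigma\ell}d\ell$ to write

$$
\sum_{m\le N}a_m=\sigma\int_{-\infty}^{\infty}d\ell\;e^{-\sigma\ell}\sum_{m\le N}U_m(\ell).
$$

Negative $\ell$ contribute a bounded amount, thanks to the exponential factor in (16). Put $\ell_N=N/p'(1)$, fix $\varepsilon>0$, and note that $p(z)=\sigma+p'(1)\ln z+o(\ln z)$. The positive axis splits into three ranges.

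- For $\ell<(1-\varepsilon)\ell_N$, (15) gives $\sum_{m>N}|U_m|\le z^{-N}\sum_mz^mU_m^D$ for any $z>1$. With $z$ close to 1, the omitted terms contribute an amount exponentially small in $N$. The full sum can be used, and by (18) the integrand tends to a constant.
- For $\ell>(1+\varepsilon)\ell_N$, the same bound with $z<1$ applies to the terms $m\le N$. This range contributes an exponentially small amount.
- The window in between contributes $O(\varepsilon\ell_N)$.

Letting $N\to\infty$ and then $\varepsilon\to0$ gives $\sum_{m\le N}a_m=\sigma c\,\ell_N(xT_B)^{-g/2}[P(x)+o(1)]$. The same holds for the $a^D_m$ with $P=1$, and (20) follows. Since $P_N$ is a weighted mean of the ratios $a_m/a_m^D$ with divergent total weight, these ratios also tend to $P$ whenever they converge.

Every approximant satisfies $|P_N|\le1$ and tends to 1 at large distance. The first involves a single soliton:

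$$
P_1(x)=\frac1{\Gamma(g/2)}\int_0^\infty du\;u^{g/2-1}e^{-u}\;r\Big(\ln\frac u{2xT_B}\Big).\tag{21}
$$

For the next one, $f$ has three components, each a single integral, and $\mathcal K$ is a $3\times3$ matrix.

A first test is the point $g=1/2$, where (19) remains finite. There $r=(1+e^\theta)^{-1}$ and the phases in (14) equal 1. In the basis $|+\rangle\pm|-\rangle$, the one-particle reflection amplitudes are 1 and $\tau(\theta)=-\tanh\frac\theta2$. The form factor $f$ becomes a product of two Ising form factors [19], so that

$$
\sum_Nz^NU_N\propto D_z[\tau]\,D_z[1]-D_{-z}[\tau]\,D_{-z}[1].\tag{22}
$$

Here $D_z[\tau]$ is the Ising series of [6], cut off at $-\ell$, with a factor $z\tau(\theta)$ per particle.

$D_z[1]$ is a Fredholm determinant with kernel $z/(2\pi\cosh\frac{\theta-\theta'}2)$, whose Fourier transform is $z/\cosh\pi k$. Thus $|D_{-z}[1]|\le1$ for $z$ near 1, and the second product in (22) is negligible. Kac's theorem [20] gives

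$$
p(z)=2\int\frac{dk}{2\pi}\ln\Big(1+\frac z{\cosh\pi k}\Big)=\frac14-\frac{\arccos^2z}{\pi^2}.
$$

So (B) holds, and $p(1)=\sigma$. Assumption (A) reduces to the known summation of the Ising series [4,6], and (20) converges to the exact result $P=\sqrt{2xT_B/\pi}\,e^{xT_B}K_0(xT_B)$.

At this point (21) equals $y^{1/4}e^y\,\Gamma(\frac34,y)$, with $y=2xT_B$. It takes the values 0.916, 0.70 and 0.44 at $xT_B=1$, $0.1$ and $0.01$. The exact values are 0.913, 0.68 and 0.38.

A second test is the limit $g\to1$ at fixed $(xT_B)^\kappa$. Then $r$ varies slowly, and $P_1\to[1+(xT_B)^{-2\kappa}]^{-1/2}$. This is the running reflection amplitude of [5].

Further tests come from large distances. As $\theta\to-\infty$, the two competing terms of (5) are

$$
\ln r\simeq-\frac{e^\theta}{\sin(\pi/2\kappa)}-\frac{e^{2\kappa\theta}}{2\cos\pi\kappa}.
$$

For $g<2/3$ the first dominates. Charge reversals come in pairs and are of higher order, so $1-\mathcal K$ is proportional to the total energy. Its mean is fixed by $a_N^D\propto x^{-g/2}$, which gives

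$$
1-P_N\simeq\frac{g}{4\sin\frac{\pi g}{2(1-g)}}\;\frac1{xT_B}\tag{23}
$$

with the same coefficient for every $N$. At $g=1/2$ this is the exact value $1/8xT_B$.

For $g>2/3$ the second term dominates, and

$$
1-P_1\simeq\frac{\mathcal A_1}{2\cos\pi\kappa}\,(2xT_B)^{-2\kappa},\qquad \mathcal A_1=\frac{\Gamma(g/2+2\kappa)}{\Gamma(g/2)} .\tag{24}
$$

This can be compared with perturbation theory about the Dirichlet point [10]. Two opposite phase slips at times $t,t'$ have weight $\tilde\lambda^2|t-t'|^{-2/g}$. They multiply $e^{i\phi(x)/2}$ by $\exp2i(\arctan\frac tx-\arctan\frac{t'}x)$. Therefore

$$
1-P\simeq\tilde\lambda^2\iint\frac{2x^2\,|t-t'|^{-2\kappa}\,dt\,dt'}{(x^2+t^2)(x^2+t'^2)}=\frac{2\pi^2\tilde\lambda^2}{\cos\pi\kappa}\,(2x)^{-2\kappa}.
$$

The strong-backscattering limit of the exact current [3,21] fixes $(2\pi\tilde\lambda)^2=\mathcal A\,T_B^{-2\kappa}$, where

$$
\mathcal A=\Gamma(1/g)^2\left[\frac{g\,\Gamma(\xi/2)}{\sqrt\pi\,\Gamma\big(\frac{1+\xi}2\big)}\right]^{2\kappa}.\tag{25}
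$$

So (24) has the exact power and the exact factor $1/\cos\pi\kappa$, with $\mathcal A_1$ in place of $\mathcal A$. The two amplitudes are close, with no adjustable parameter:

| $g$ | $\to2/3$ | $3/4$ | $4/5$ | $9/10$ | $\to1$ |
|---|---|---|---|---|---|
| $\mathcal A$ (exact) | $1/3$ | 0.415 | 0.479 | 0.657 | 1 |
| $\mathcal A_1$ (one soliton) | $1/3$ | 0.412 | 0.482 | 0.683 | 1 |

As in [6], a low approximant need not have the right short-distance exponent. Equation (21) gives $P_1\propto x^{\min(g/2,\,\kappa)}$, up to a logarithm when the two exponents coincide. Perturbation theory gives $P\propto x^{1-g}$. The two agree at $g=2/3$, and to first order in $1-g$. We have no bound on the rate of convergence of (20), and (A) and (B) remain unproved for $g>1/2$.

Together with [6], these results give a form-factor representation of the Friedel oscillations over the whole repulsive range. The choice of sector depends only on the position of the maximum of (11). We therefore expect the same rule, with the appropriate nearest integer, to apply to higher harmonics of the density and to other impurity problems in the repulsive regime.

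**References**

[1] C. L. Kane and M. P. A. Fisher, Phys. Rev. B **46**, 15233 (1992).

[2] R. Egger and H. Grabert, Phys. Rev. Lett. **75**, 3505 (1995).

[3] P. Fendley, A. W. W. Ludwig and H. Saleur, Phys. Rev. B **52**, 8934 (1995).

[4] A. LeClair, F. Lesage and H. Saleur, Phys. Rev. B **54**, 13597 (1996).

[5] D. Yue, L. I. Glazman and K. A. Matveev, Phys. Rev. B **49**, 1966 (1994).

[6] F. Lesage and H. Saleur, cond-mat/9608112.

[7] H. Saleur, cond-mat/0007309.

[8] S. Andergassen, T. Enss, V. Meden, W. Metzner, U. Schollwöck and K. Schönhammer, Phys. Rev. B **70**, 075102 (2004).

[9] V. Fateev, S. Lukyanov, A. Zamolodchikov and Al. Zamolodchikov, Phys. Lett. B **406**, 83 (1997).

[10] F. Lesage and H. Saleur, cond-mat/9812045.

[11] S. Ghoshal and A. Zamolodchikov, Int. J. Mod. Phys. A **9**, 3841 (1994).

[12] P. Fendley, H. Saleur and N. P. Warner, Nucl. Phys. B **430**, 577 (1994).

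[13] F. A. Smirnov, *Form Factors in Completely Integrable Models of Quantum Field Theory* (World Scientific, 1992).

[14] S. Lukyanov, Mod. Phys. Lett. A **12**, 2543 (1997).

[15] S. Lukyanov and A. Zamolodchikov, hep-th/0102079.

[16] K. K. Kozlowski and A. Simon, arXiv:2608.14365.

[17] M. Combescot and P. Nozières, J. Physique **32**, 913 (1971).

[18] H. Babujian, A. Foerster and M. Karowski, arXiv:2104.00067.

[19] J. B. Zuber and C. Itzykson, Phys. Rev. D **15**, 2875 (1977); B. Schroer and T. T. Truong, Nucl. Phys. B **144**, 80 (1978).

[20] M. Kac, Duke Math. J. **21**, 501 (1954).

[21] P. Fendley and H. Saleur, cond-mat/9804173.
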